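\documentclass[12pt,a4paper,british]{amsart}
\usepackage{babel,amssymb,enumerate}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ra}{\longrightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of embeddings of mapping class groups]{Minimality and rigidity of the embeddings of the mapping class groups of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group $MCG(N_g;k)$ of a closed non-orientable surface with $k$ marked points is known to embed in the group $MCG(S_{g-1};2k)$ of its orientable double covering. For all $g\geq 5$ and $k\geq 0$, we show that every other embedding in a group $MCG(S_h;n)$ requires a surface of larger genus and of larger complexity. More generally, we determine all homomorphisms $MCG(N_g;k)\ra MCG(S_h;n)$ with infinite image when $h\leq g-1$, with no restriction on $n$. This classification fails for $g=4$. If $g\geq 9$, we extend it to the optimal range $h\leq 2g-3$, and for $k=0$, to a range that is exponential in $g$.
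\end{abstract}

\maketitle

\section{Introduction}

We write $S_h$ (resp.\ $N_g$) for the closed, connected, orientable (resp.\ non-orientable) surface of genus $h$ (resp.\ $g$). Given such a surface $F$ and a set $X\subset F$ of $k\geq 0$ marked points, the \emph{mapping class group} $MCG(F;X)$, or $MCG(F;k)$, consists of the isotopy classes relative to $X$ of the homeomorphisms that preserve $X$, and that preserve orientation if $F$ is orientable. The marked points may be permuted. Each homeomorphism of $N_g$ has exactly one orientation-preserving lift to the orientable double covering, and this defines a homomorphism:
\begin{equation*}
\phi_k\colon MCG(N_g;k)\ra MCG(S_{g-1};2k).
\end{equation*}
Birman and Chillingworth proved that $\phi=\phi_0$ is injective if $g\geq 3$~\cite{BC}. Gon\c{c}alves, Guaschi and Maldonado proved that $\phi_k$ is injective for all $g,k\geq 1$~\cite[Theorem~1.1]{GGM}. It has since been shown that $\phi_k$ is a quasi-isometric embedding~\cite{KK}, and injectivity has been extended to surfaces of infinite type~\cite{CHJMQ}.

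These results concern one particular homomorphism. Our purpose is to decide whether there are others, and whether a smaller surface could replace the double covering. For an orientable source, such questions were studied in~\cite{IM,Ca,AS,DP2}. In particular, homomorphisms between pure mapping class groups were classified by Aramayona and Souto when the genus of the target is less than about twice that of the source~\cite{AS}, and by De~Pool in an exponential range~\cite{DP2}. For a non-orientable source, the low-dimensional linear representations were studied by Korkmaz~\cite{Ko} and Szepietowski~\cite{Sz}, whose results apply to the action on $H_1(S_h)$ only if $2h\leq g-1$. Szepietowski deduced that every homomorphism $MCG(N_g)\ra MCG(N_h)$ has finite image if $g\geq 5$ and $h<g$. For $g\geq5$, Irmak and Paris proved that the embeddings of the finite-index subgroups of $MCG(N_g;k)$ in $MCG(N_g;k)$ are given by conjugation~\cite{IP}.

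Let $\tau_k\colon MCG(N_g;k)\ra MCG(N_g)$ be the homomorphism that forgets the marked points. Two homomorphisms to mapping class groups of orientable surfaces are \emph{conjugate} if they differ by an orientation-preserving homeomorphism between the marked target surfaces. Our main result is the following.

\begin{theorem}\label{th:main}
Let $g\geq 5$, let $k,n\geq 0$, and let $h\leq g-1$. If a homomorphism $\psi\colon MCG(N_g;k)\ra MCG(S_h;n)$ has infinite image then $h=g-1$, and either:
\begin{enumerate}[(a)]
\item $n=2k$ and $\psi$ is conjugate to $\phi_k$, or
\item $n=0$ and $\psi$ is conjugate to $\phi\circ\tau_k$.
\end{enumerate}
\end{theorem}

For embeddings, the double covering also minimises the complexity $3h-3+n$, among surfaces of all genera.

\begin{theorem}\label{th:emb}
Let $g\geq 5$, let $k,h,n\geq 0$, and let $\psi\colon MCG(N_g;k)\ra MCG(S_h;n)$ be an injective homomorphism. Then:
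\begin{equation*}
h\geq g-1 \quad\text{and}\quad 3h+n\geq 3(g-1)+2k.
\end{equation*}
If either inequality is an equality then $\psi$ is conjugate to $\phi_k$.
\end{theorem}

In higher genus, a third homomorphism appears. Blowing up each marked point to a crosscap defines $\beta_k\colon MCG(N_g;k)\ra MCG(N_{g+k})$, and $\phi\circ\beta_k$ takes values in $MCG(S_{g+k-1})$. We call a homomorphism \emph{standard} if it is conjugate to $\phi_k$, $\phi\circ\tau_k$ or $\phi\circ\beta_k$. These three coincide if $k=0$.

\begin{theorem}\label{th:range}
Let $g\geq 9$, let $r=\lfloor (g-1)/2\rfloor$, and let $k,n\geq 0$. Suppose that $h\leq 2g-3$, or that $k=0$ and $h\leq 3^{r-1}$. Then every homomorphism $MCG(N_g;k)\ra MCG(S_h;n)$ with infinite image is standard.
\end{theorem}

Theorem~\ref{th:main} also has a consequence for non-orientable targets.

\begin{corollary}\label{cor:nonor}
Let $g\geq 5$ and $h\leq g$. If $\psi\colon MCG(N_g;k)\ra MCG(N_h;n)$ has infinite image then $h=g$, and up to an inner automorphism, $\psi$ is the identity or $\tau_k$.
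\end{corollary}

As we explain in Remark~\ref{rem:sharp}, Theorem~\ref{th:main} is false for $g=4$ and for $h=g$, and the bound $2g-3$ of Theorem~\ref{th:range} cannot be increased. We do not know whether the first case of Theorem~\ref{th:range} holds for $5\leq g\leq 8$, and we do not treat embeddings for $g\leq 4$, nor finite-index subgroups.

In Section~\ref{sec:curves}, we describe the configurations of curves that we need. In Section~\ref{sec:twists}, we show that if the target has no marked points and the image is infinite, Dehn twists are sent to multitwists. The general plan of that section, which starts from a theorem of Bridson~\cite{Br} and then bounds finite Abelian subgroups and counts curves, is that of~\cite{AS}. The use of~\cite{BGP} and of quotient surfaces in large genus is as in~\cite{DP2}. To these we add a restriction on the genus of the complementary components (Lemma~\ref{lem:root}), and the symmetries that conjugate a twist to its inverse. In Section~\ref{sec:multi}, we recover the double covering from the multitwists. In Section~\ref{sec:emb}, we deal with the marked points of the target, a lifting problem of the kind considered in~\cite{CS}, and we prove the above statements. A generating set is justified in an Appendix.

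\section{Curves, Dehn twists and the orientable double covering}\label{sec:curves}

From now on, $g\geq 5$, $r=\lfloor (g-1)/2\rfloor$, $N=N_g$, $X=\{x_1,\ldots,x_k\}$ and $G=MCG(N;X)$. We orient the double covering $\til{N}$, and we write $\til{R}$ for the preimage of $R\subset N$. Curves are simple and closed, and are taken up to isotopy in the complement of the marked points. A subsurface is \emph{unmarked} if it contains no marked point. Mapping classes of a surface with boundary fix the boundary pointwise. We refer to~\cite{FM} for standard facts.

Unless stated otherwise, a curve $a$ in $N$ is two-sided, and is equipped with a \emph{sign}, that is, an orientation of a regular neighbourhood. This determines the Dehn twist $t_a$, which is trivial if $a$ bounds a M\"obius band or a once-marked disc. If $\bar{a}$ is the same curve with the opposite sign then $t_{\bar a}=t_a^{-1}$. An element of $G$ that sends $a$ to $\bar a$ is a \emph{flip} of $a$. We label the two lifts of $a$ so that $\phi_k(t_a)=t_{\til{a}^+}t_{\til{a}^-}^{-1}$.

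A curve, or a pair of disjoint curves, is \emph{good} if its complement is connected and non-orientable. Two curves $a,b$ are \emph{dual} if they cross exactly once and their signs agree at the crossing. They are then good, $t_a$ and $t_b$ satisfy the braid relation, and $t_at_b(a)=b$. A \emph{chain} is a sequence of curves in which consecutive terms are dual and the others are disjoint. Every homeomorphism of the boundary of a connected non-orientable surface extends to the surface. So by the classification of surfaces, $G$ acts transitively on good curves, on ordered good pairs, and on ordered dual pairs.

\begin{lemma}\label{lem:flip}
Let $a,b$ be disjoint good curves such that $N\setminus(a\cup b)$ is connected or has two non-orientable components. Then some flip of $a$ fixes $b$.
\end{lemma}

\begin{proof}
If the components are non-orientable, we extend a reflection of $a$ and the identity of $b$ over them. Otherwise $N\setminus (a\cup b)$ is connected and orientable, whereas $N\setminus b$ is non-orientable. So there is a one-sided curve that misses $b$ and crosses $a$ once. A neighbourhood of its union with $a$ is a one-holed Klein bottle, whose crosscap slide is a flip of $a$.
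\end{proof}

A \emph{star} $(b_1,b_2,b_3;d)$, in $N$ or in an oriented surface, consists of three disjoint curves $b_i$ that are dual to a curve $d$. Its regular neighbourhood is an oriented three-holed torus. We denote by $\partial_{ij}$ the boundary curve that, with $b_i$ and $b_j$, bounds a pair of pants containing the arc of $d$ between them. For $i=1,2$, a neighbourhood of the chain $(b_i,d,b_3)$ is bounded by $\partial_{i3}$ and a second curve $\partial^*_{i3}$. The star and chain relations~\cite{Ge,FM} are:
\begin{equation}\label{eq:star}
(t_{b_1}t_{b_2}t_{b_3}t_d)^3=t_{\partial_{12}}t_{\partial_{13}}t_{\partial_{23}} \quad\text{and}\quad (t_{b_i}t_dt_{b_3})^4=t_{\partial_{i3}}t_{\partial^*_{i3}}.
\end{equation}
If the $b_i$ are pairwise non-isotopic, no $\partial_{ij}$ bounds an unmarked disc, and so the two intersections of $\partial^*_{i3}$ with $b_{3-i}$ are essential.

\begin{lemma}\label{lem:R}
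Let $a$ be a good curve. There is an unmarked subsurface $R\subset N$, bounded by $a$ and a good curve $a'$, and filled by two stars $(b_1,b_2,b_3;d)$ and $(b_1',b_2',b_3';d)$, such that in $MCG(R)$:
\begin{equation}\label{eq:twostars}
(t_{b_1}t_{b_2}t_{b_3}t_d)^3=t_at_{a'} \quad\text{and}\quad (t_{b_1'}t_{b_2'}t_{b_3'}t_d)^3=t_a^{-1}t_{a'}.
\end{equation}
Let $L\subset MCG(R)$ be generated by the twists that appear in~(\ref{eq:twostars}), and let $C$ be a finite-index subgroup of $L$. Then every homomorphism $C\ra\mathbb{R}$ vanishes on $C\cap\langle t_a\rangle$.
\end{lemma}

\begin{proof}
Since $N\setminus a$ has genus $g-2\geq 3$, we may take $R$ to be non-orientable of genus $3$. It is the union of a M\"obius band and a three-holed torus $W$, and a star in $W$ gives the first relation. Sliding the boundary component $a$ around a one-sided loop in $R\setminus d$ gives a homeomorphism of $R$ that fixes $d$ and $a'$ and sends $a$ to $\bar a$. The second star is the image of the first. Because of the signs, it cannot be isotoped into $W$, so the two stars fill $R$.

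By the braid relations, the left-hand sides of~(\ref{eq:twostars}) are equal in the Abelianisation of $L$, so $t_a^2\in[L,L]$. Each $z\in C\cap\langle t_a\rangle$ is central in $L$, so the transfer $L\ra C/[C,C]$ sends it to $z^{[L:C]}$. Hence $z$ has finite order in $C/[C,C]$.
\end{proof}

\begin{lemma}\label{lem:P}
There are families $P_0\subset P$ of disjoint good curves, where $|P_0|=\lfloor(3g-6)/2\rfloor$ and $|P|=|P_0|+k$, such that:
\begin{enumerate}[(a)]
\item any two curves of $P_0$ satisfy the hypothesis of Lemma~\ref{lem:flip}.
\item some element of $G$ is a flip of every curve of $P$.
\item for each $a\in P$, some $\gamma\in G$ fixes the other curves of $P$ and is such that $\gamma(a)$ crosses $a$ essentially.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be the graph formed by a $2j$-gon and its $j$ main diagonals. It is trivalent, and remains connected if two edges are removed. We glue pairs of pants according to $\Lambda_j$. The gluing maps determine an orientation class in $H^1(\Lambda_j;\bz_2)$, which may be chosen freely.

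If $g=2r+2$, take $j=r$. Since $2^{r+1}>3r+1$, we may choose a class that is not represented by a cochain supported on at most one edge. If $g=2r+1$, take $j=r-1$, insert a two-holed projective plane along one of the curves, and choose the gluing so that its complement is non-orientable. In both cases we obtain $N_g$, and the $3r$ (resp.\ $3r-2$) gluing curves are good and satisfy~(a). They form $P_0$. We obtain $P$ by adding $k$ parallel copies of one curve, separated by the marked points.

Each piece has a reflection that preserves its boundary components, which gives~(b). The two pieces adjacent to $a$ form a four-holed sphere, once any M\"obius band or once-marked disc is removed. A twist about a curve that crosses $a$ in this sphere gives~(c).
\end{proof}

We now fix a configuration. Regard $N$ as a sphere with $g$ crosscaps, and let $(\delta_1,\ldots,\delta_{g-1})$ be the usual chain, where $\delta_i$ passes through crosscaps $i$ and $i+1$. Let $y$ be the slide of the first crosscap along $\delta_1$, as in~\cite{St2}. It is a flip of $\delta_1$ that fixes $\delta_i$ for $i\geq 3$. The curve $e=y(\delta_2)$ is dual to $\bar\delta_1$ and $\delta_3$, and is disjoint from the other $\delta_i$. Thus consecutive terms of the sequence:
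\begin{equation}\label{eq:cycle}
\delta_1,\ \delta_2,\ \delta_3,\ e,\ \bar\delta_1
\end{equation}
are dual, and terms at distance two are disjoint. The curves $\delta_2$ and $e$ bound a two-holed projective plane $V$. A regular neighbourhood $U$ of $V\cup\delta_1\cup\cdots\cup\delta_{g-1}$ is the complement of a disc $D$. Let $\varepsilon,\varepsilon^*$ be the boundary curves of the chain $(\delta_2,\delta_3,\delta_4)$.

We place $X$ in $D$, next to $a_0=\delta_{g-1}$, and choose successive parallel copies $a_1,\ldots,a_k$ of $a_0$ such that $a_{i-1}$ and $a_i$ bound an annulus $A_i$ whose only marked point is $x_i$. Then $a_k$ is isotopic to the curve $a_*\subset U$ obtained by moving $a_0$ across $D$.

Let $T$ be the normal subgroup of $G$ generated by the twists about good curves. Let $T_U$ be the subgroup of $MCG(U)$ generated by the twists about $\delta_1,\ldots,\delta_{g-1},e,\varepsilon$ and $\varepsilon^*$. The following variant of results of Stukow~\cite{St1} and Omori~\cite{Om} is proved in the Appendix.

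\begin{proposition}\label{prop:gen}
The group $T_U$ contains $t_{a_*}$. The group $T$ is generated by the image of $T_U$ and $t_{a_1},\ldots,t_{a_k}$. It has finite index in $G$, and acts transitively on good curves.
\end{proposition}

We shall use the following results about orientable surfaces. A \emph{multitwist} is a product of powers of twists about disjoint curves.

\begin{theorem}\label{th:known}\mbox{}
\begin{enumerate}[(a)]
\item\label{it:braid} \textup{(\cite[Theorem~1.4]{DP1})} Two multitwists that satisfy the braid relation are of the form $t_{c_1}^{n_1}\cdots t_{c_l}^{n_l}m$ and $t_{d_1}^{n_1}\cdots t_{d_l}^{n_l}m$. Here $n_i=\pm1$, the curves $c_i,d_j$ are pairwise disjoint except that $c_i$ crosses $d_i$ once, and $m$ is a multitwist that fixes each of them.
\item\label{it:finite} \textup{(\cite{Ke,Ma}, and the Hurwitz bound)} If $2h+n>2$, every finite subgroup of $MCG(S_h;n)$ acts faithfully on $S_h$, preserving orientation. If $h\geq 2$, its order is at most $84(h-1)$, and is at most $4h+4$ if it is Abelian.
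\item\label{it:index} \textup{(\cite{BGP}, \cite{AS})} Let $\Sigma$ be a compact orientable surface of genus $p\geq 3$. Then $MCG(\Sigma)$ has no proper subgroup of index less than $2^{p-1}(2^p-1)$. A homomorphism from $MCG(\Sigma)$ to the pure mapping class group of a surface with at least one puncture is trivial if it sends a non-separating twist to an element of finite order.
\end{enumerate}
\end{theorem}

\section{Images of Dehn twists}\label{sec:twists}

Let $S=S_h$, let $Y\subset S$ be a set of $n$ marked points, and let $\psi\colon G\ra MCG(S;Y)$ be a homomorphism. We may assume that $2h+n>2$, since otherwise the target is finite or is isomorphic to $MCG(S_1;1)$. We write $f_a=\psi(t_a)$. The $f_a$ with $a$ good are all conjugate. The first assertion of the next lemma is the analogue of Bridson's theorem~\cite{Br}.

\begin{lemma}\label{lem:root}
If $a$ is good, some positive power of $f_a$ is a (possibly trivial) multitwist. Let $M(a)$ be its set of curves. Each curve of $M(a)$ is adjacent to a component of $S\setminus M(a)$ of genus at least $2$.
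\end{lemma}

\begin{proof}
Let $M$ be the canonical reduction system of $f_a$. Since $t_a$ is central in $L$, a finite-index subgroup $C$ of $L$ fixes, via $\psi$, each point of $Y$ and each side of each curve of $M$. If a power of $f_a$ were pseudo-Anosov on a component of $S\setminus M$, then $C$ would rescale its unstable measured foliation, and the logarithm of the scaling factor would contradict Lemma~\ref{lem:R}. This proves the first assertion, and $M=M(a)$.

Let $Q$ be a component of $S$ cut along $M$ of genus at most $1$, and let $\partial$ be one of its boundary curves. There is a homomorphism $\lambda_\partial$ from the pure mapping class group of $Q$ to $\mathbb{Q}$ that sends $t_\partial$ to $1$ and the other boundary twists to $0$. In genus $1$, we fill in the other holes, forget the marked points, and take $1/12$ of the exponent sum on the braid group $B_3$. In genus $0$, we retain just two of the other holes or marked points, as marked points, and we land in the pure braid group $P_2=\langle t_\partial\rangle$.

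The image of $C$ lies in the quotient of the product of the pure mapping class groups of the components obtained by identifying the twists about the two copies of each curve of $M$. Suppose that both copies $\partial,\partial'$ of some $c\in M$ lie in components of genus at most $1$. Then $\lambda_\partial+\lambda_{\partial'}$ descends to this quotient, and sends a multitwist about $M$ to the exponent of $t_c$. This contradicts Lemma~\ref{lem:R}.
\end{proof}

Define the \emph{weights} $w(a,c)\in\mathbb{Q}$ by $f_a^m=\prod_c t_c^{\,m\,w(a,c)}$, where $f_a^m$ is a multitwist. So $w(a,c)\neq0$ if and only if $c\in M(a)$. For all $\gamma\in G$, we have:
\begin{equation}\label{eq:weights}
w(\gamma(a),\psi(\gamma)(c))=w(a,c) \quad\text{and}\quad w(\bar a,c)=-w(a,c).
\end{equation}
A flip of $a$ thus exchanges the curves of $M(a)$ of positive weight with those of negative weight. The number $\mu=|M(a)|$ is therefore even, and it is independent of $a$. If $\mu=2$, we write $M(a)=\{a^+,a^-\}$ according to the signs of the weights. If $a$ and $b$ are disjoint then $f_a$ and $f_b$ commute, so no curve of $M(a)$ crosses $M(b)$.

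We say that $h$ is \emph{admissible} if $h\leq g-1$, or if $g\geq 9$ and $h\leq 3^{r-1}$. In both cases:
\begin{equation}\label{eq:adm}
4h+4<3^{r+1} \quad\text{and}\quad 84(h-1)<(2r+2)!.
\end{equation}

\begin{proposition}\label{prop:periodic}
Suppose that $h$ is admissible and that $\mu=0$. Then there exists $\iota$ such that $\iota^2=1$ and $f_a=\iota$ for every good curve $a$. In particular, $\psi$ has finite image.
\end{proposition}

\begin{proof}
Since $MCG(S;Y)$ is virtually torsion free, $\psi(T)$ has a largest finite normal $2$-subgroup $Z$. Let $s_a$ be the image of $f_a$ in $H=\psi(T)/Z$, and let $m$ be its order, which is finite. Note that $G$ acts on $H$ by conjugation. We claim that:
\begin{equation}\label{eq:commute}
\text{if $s_a^p$ commutes with $s_b$, where $a$ and $b$ are dual, then $m$ divides $p$.}
\end{equation}
Indeed, conjugating by $s_as_b$ gives $s_a^p=s_b^p$, and this then holds for all dual pairs. The curves of the generators given by Proposition~\ref{prop:gen} are connected by dual pairs, so $s_a^p$ is central in $H$. It is its own inverse by~(\ref{eq:cycle}), so it is trivial by the maximality of $Z$.

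Suppose that $m\geq 2$. An orientable subsurface of $N$ of genus $r$ contains a chain of length $2r+1$. Let $s_1,\ldots,s_{2r+1}$ be the corresponding elements of $H$. If $m=2$, they generate a quotient of the symmetric group on $2r+2$ letters. It is non-Abelian by~(\ref{eq:commute}), so it is the whole symmetric group.

If $m\geq 3$, consider the Abelian group $K=\langle s_1,s_3,\ldots,s_{2r+1}\rangle$. Every permutation of its generators is induced by conjugation by a braid. So a relation $s_1^{p_1}s_3^{p_3}\cdots s_{2r+1}^{p_{2r+1}}=1$ implies that $s_1^{p_1-p_3}=s_3^{p_1-p_3}$. This element commutes with $s_4$, and by~(\ref{eq:commute}) and symmetry, the $p_i$ are all congruent modulo $m$. Hence $K\cong\bz_m^r\times\bz_p$, where $p$ is the order of $s_1s_3\cdots s_{2r+1}$, a divisor of $m$. If $p=1$ then $s_3=s_1^{-1}u$, where $u$ commutes with $s_1$ and $s_2$. The relation $s_3s_2s_3=s_2s_3s_2$ then gives $u\in\langle s_1,s_2\rangle$, so $s_3$ commutes with $s_4$, contrary to~(\ref{eq:commute}). Thus $p\geq 2$, the group $K$ needs at least three generators, and $|K|\geq\min(3^{r+1},2\cdot4^r)=3^{r+1}$. Moreover, $K$ is a quotient of the finite Abelian group generated by the corresponding $f_a$.

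If $h\geq 2$, both cases contradict~(\ref{eq:adm}) and Theorem~\ref{th:known}(\ref{it:finite}). They are also impossible if $h\leq 1$. Indeed, a finite group of orientation-preserving homeomorphisms of the sphere or torus is soluble or icosahedral, and if it is Abelian, it has two generators or is of order at most $9$.

So $m=1$, and $\psi(T)=Z$ is nilpotent. In a nilpotent group, two elements that satisfy the braid relation generate a subgroup with cyclic Abelianisation, hence a cyclic subgroup, so they are equal. By Proposition~\ref{prop:gen} and~(\ref{eq:cycle}), $\psi(T)$ has order at most $2$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:tight}
Suppose that $\mu=2$. Let $P'$ be a family of at least four disjoint good curves such that the sets $M(a)$, $a\in P'$, are pairwise disjoint, and $3h-3+n\leq 2|P'|+1$. Then $f_a$ is a multitwist for every good curve $a$.
\end{lemma}

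\begin{proof}
The curves $a^\pm$, $a\in P'$, cut $S\setminus Y$ into pieces that are three-holed spheres, apart from at most one \emph{exceptional} piece of complexity one. The dual graph has at least eight edges, and its vertices have valence at most four. The curves all lie in one $\psi(G)$-orbit. If they were separating, the graph would be a tree with a non-exceptional leaf. Every curve would then bound a twice-marked disc, and all of the edges would meet at one vertex, which is impossible. So the curves are non-separating. In particular, a non-exceptional vertex carries no loop and has valence at least two.

Let $a\in P'$. By~(\ref{eq:weights}), $f_a$ fixes each edge. Since the graph is connected and has more than two vertices, $f_a$ fixes each vertex. It is therefore trivial on the non-exceptional pieces. If there is an exceptional piece, pick a curve that joins it to another piece, and choose $a$ so that this curve is not in $M(a)$. Every component of $S\setminus M(a)$ then contains a non-exceptional piece. On such a component, $f_a$ is periodic and is trivial on a three-holed sphere, so it is trivial. Thus $f_a$ is a multitwist, and so are its conjugates.
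\end{proof}

\begin{proposition}\label{prop:closed}
Suppose that $h$ is admissible, that $Y$ is empty and that $\mu>0$. Then $f_a$ is a multitwist for every good curve $a$.
\end{proposition}

\begin{proof}
A component $Q$ of $S\setminus M(a)$ with $q$ punctures satisfies $|\chi(Q)|\geq q/3$, and $|\chi(Q)|\geq q+2$ if its genus is at least $2$. By Lemma~\ref{lem:root}, at least $\mu$ of the $2\mu$ punctures belong to components of the latter kind. So $2h-2\geq 2+\mu+\mu/3$, that is:
\begin{equation}\label{eq:mu}
\mu\leq \tfrac32(h-2).
\end{equation}

\noindent(a) \emph{Suppose that $h\leq g-1$.} We first show that $M(a)\cap M(b)$ is empty for every good pair $(a,b)$. Choose $s=\lfloor g/2\rfloor$ disjoint unmarked one-holed Klein bottles in $N$, with non-separating two-sided curves $b_1,\ldots,b_s$. Any two of these form a good pair, and $G$ realises all of their permutations and changes of sign. Suppose that some curve lies in exactly $j\geq 2$ of the sets $M(b_i)$. By~(\ref{eq:weights}), its orbit realises every pattern of signs of weights with $j$ non-zero entries. Counting the patterns whose first entry is non-zero, we get:
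\begin{equation*}
\mu\geq 2^j\binom{s-1}{j-1}\geq 4(s-1)\geq 2(g-3),
\end{equation*}
which contradicts~(\ref{eq:mu}).

Next, we show that $\mu=2$. Take a pants decomposition of $S_r$ with dual graph $\Lambda_{r-1}$, and put $g-2r$ crosscaps and the marked points in one pair of pants. This gives $3r-3$ curves in $N$, any two of which form a good pair. Hence $\mu(3r-3)\leq 3h-3\leq 3g-6$. As $\mu$ is even, either $\mu=2$ or $(g,h,\mu)=(6,5,4)$.

In the second case, denote the three curves by $a,b,b'$. Then $M(a)\cup M(b)\cup M(b')$ is a pants decomposition of $S$. Let $Q$ be the union of the components of $S\setminus M(a)$ of genus at least $2$, and let $q$ be its number of punctures. Then $q\geq 4$, and a flip of $a$ shows that $q$ is even. The number of curves of $M(b)\cup M(b')$ in $Q$ is of the form $3j+q$, where $j\geq 1$. It is at most $8$, so it equals $7$. But it is even, because some element of $G$ fixes $a$ and exchanges $b$ and $b'$. This contradiction shows that $\mu=2$.

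If $a,b\in P_0$ are distinct, the flip of Lemma~\ref{lem:flip} exchanges $a^+$ and $a^-$ and fixes $b^+$ and $b^-$, so $M(a)\cap M(b)$ is empty. We conclude by applying Lemma~\ref{lem:tight} to $P_0$.

\smallskip
\noindent(b) \emph{Suppose that $g\geq 9$ and $h\leq 3^{r-1}$.} Let $(a,b)$ be a good pair. There is an unmarked orientable subsurface $\Sigma\subset N$ of genus $r-1\geq3$ with two boundary components, one of which is $a$, in which $b$ is non-separating. By~(\ref{eq:mu}), $\mu/2<2^{r-2}(2^{r-1}-1)$. The group $MCG(\Sigma)$ permutes the $\mu/2$ curves of $M(a)$ of each sign, so by Theorem~\ref{th:known}(\ref{it:index}), it fixes each curve of $M(a)$ and its sides. In particular, so do $f_a$ and $f_b$.

The curves of~(\ref{eq:cycle}) form good pairs with $\delta_{g-1}$, and a product of twists about them is a flip of $\delta_1$. So by transitivity, some flip of $b$ fixes $a$, and fixes each curve of $M(a)$ and its sides. The same holds with $a$ and $b$ exchanged. By~(\ref{eq:weights}), $M(a)\cap M(b)$ is empty.

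Let $Q$ be a component of $S\setminus M(a)$, and let $F$ be the periodic class that $f_a$ induces on $Q$. We must show that $F=1$. If $Q$ contains no curve of $M(b)$ then $f_b$ is periodic on $Q$, and $F=1$ by Theorem~\ref{th:known}(\ref{it:index}). So assume that it contains one. Each component $Q'$ of $Q\setminus M(b)$ then has a puncture that is a side of a curve of $M(b)$. A flip of $a$ fixes this puncture and conjugates $F|_{Q'}$ to its inverse. The angle of rotation of $F|_{Q'}$ at the puncture is thus $0$ or $\pi$, and $F^2=1$. This proves that $f_a^2$ is a multitwist, and hence so is $f_b^2$.

Suppose that $F\neq 1$. On each $Q'$, the classes $f_a$ and $f_b$ generate a finite group that fixes a puncture, and so is cyclic. Hence $f_b|_{Q'}$ is either $1$ or $F|_{Q'}$. Realise $F$ by a hyperbolic isometry, let $O$ be the quotient $Q/\langle F\rangle$ with its branch points removed, and let $\omega\in H^1(O;\bz_2)$ define the covering. By~\cite{BH}, the action of $MCG(\Sigma)$ on $Q$ descends to a homomorphism to the mapping class group of $O$, whose image preserves $\omega$. The involution rotates each geodesic of $M(b)$ in $Q$ through half of its length, so these geodesics project to curves on which $\omega=1$. By the above, $f_b$ descends to a non-trivial multitwist about these curves.

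The same is true for a curve $d\subset\Sigma$ dual to $b$. The two multitwists are distinct, since $t_bt_d^{-1}$ normally generates $MCG(\Sigma)$. By Theorem~\ref{th:known}(\ref{it:braid}), the first sends some curve $d_1$ to $t_{c_1}^{\pm1}(d_1)$, where $c_1$ crosses $d_1$ once and $\omega(c_1)=\omega(d_1)=1$. Then $\omega(t_{c_1}^{\pm1}(d_1))=0$, contrary to the invariance of $\omega$.
\end{proof}

\section{Homomorphisms that send twists to multitwists}\label{sec:multi}

In this section, $h$ and $n$ are arbitrary, and we assume that $f_a$ is a non-trivial multitwist for every good curve $a$.

\begin{proposition}\label{prop:multi}
We have $h\geq (g-1)\mu/2$. If $\mu=2$ or $k=0$ then $\psi$ is standard.
\end{proposition}

We first observe that for a dual pair, the common factor $m$ of Theorem~\ref{th:known}(\ref{it:braid}) is trivial. Suppose that $c$ is a curve of this factor for $(\delta_1,\delta_2)$. As $\delta_3$ is disjoint from $\delta_1$, the curve $c$ does not cross $M(\delta_3)$, so it belongs to the common factor for $(\delta_2,\delta_3)$. Continuing along~(\ref{eq:cycle}), we obtain $w(\delta_1,c)=w(\bar\delta_1,c)$, which is absurd. Consequently, the weights are $\pm1$, and if $a$ and $d$ are dual, each curve of $M(d)$ crosses exactly one curve of $M(a)$. It does so once, and the two curves have the same weight. It follows that:
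\begin{equation}\label{eq:noshare}
\text{$M(a)\cap M(b)$ is empty if some curve is dual to $a$ and disjoint from $b$.}
\end{equation}

Let $(b_1,b_2,b_3;d)$ be a star in $N$. For $c\in M(d)$, let $w(c)=w(d,c)$, and let $b_i^c$ be the curve of $M(b_i)$ that crosses $c$. Denote the curves associated with the star $(b_1^c,b_2^c,b_3^c;c)$ by $\partial_{ij}^c$ and $\partial_{i3}^{*c}$.

\begin{lemma}\label{lem:star}
Suppose that $M(b_1)\cap M(b_2)$ is empty, and that for $i=1,2$, the chain $(b_i,d,b_3)$ extends at one end to a chain of length four. Then for all $1\leq i<j\leq 3$:
\begin{equation*}
\psi(t_{\partial_{ij}})=\prod_{c\in M(d)}t_{\partial_{ij}^c}^{\,w(c)} \quad\text{and}\quad \psi(t_{\partial^*_{i3}})=\prod_{c\in M(d)}t_{\partial_{i3}^{*c}}^{\,w(c)}.
\end{equation*}
\end{lemma}

\begin{proof}
By~(\ref{eq:noshare}), the curves $b_i^c$ are all distinct, so the stars in $S$ are pairwise disjoint. Fix $i\in\{1,2\}$, and let $u$ be the curve that extends $(b_i,d,b_3)$. It is dual to $\partial_{i3}$ and to $\partial^*_{i3}$, which are therefore good. The chain relations in $N$ and in $S$ give an equality of multitwists:
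\begin{equation*}
f_{\partial_{i3}}f_{\partial^*_{i3}}=\prod_{c\in M(d)}\bigl(t_{\partial_{i3}^c}t_{\partial_{i3}^{*c}}\bigr)^{w(c)}.
\end{equation*}
Consider the curve of $M(u)$ that extends the chain $(b_i^c,c,b_3^c)$. On the right, it crosses only $\partial_{i3}^c$ and $\partial_{i3}^{*c}$. On the left, it crosses one curve of $M(\partial_{i3})$ and one of $M(\partial^*_{i3})$, both of weight $w(c)$. So these two pairs of curves coincide. Now $\partial_{i3}$ is disjoint from $b_{3-i}$, whereas $\partial_{i3}^{*c}$ crosses $b_{3-i}^c$ essentially. Hence $\partial_{i3}^c\in M(\partial_{i3})$ and $\partial_{i3}^{*c}\in M(\partial^*_{i3})$. This gives all of the formulae except that for $\partial_{12}$, which then follows from the star relation.
\end{proof}

\begin{lemma}\label{lem:centraliser}
The centralisers of $\phi_k(T)$ and of $\phi\circ\tau_k(T)$ are trivial. That of $\phi\circ\beta_k(T)$ is the group $\bz^k$ generated by the twists about the preimages of the cores of the $k$ new crosscaps.
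\end{lemma}

\begin{proof}
An element of the centraliser fixes both lifts of each good curve. In the first two cases, the lifts of the curves $\delta_i$, $e$ and $a_i$ fill the target. In the third, they fill the complement of the $k$ given curves. The element is periodic on the connected surface that they fill. It preserves the pair of pants bounded by $\til\delta_2^+$, $\til\delta_4^+$ and $\til\varepsilon^+$, and each of these curves, so it is trivial on that surface.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multi}]
We represent the curves of the sets $M(a)$ by geodesics in $S\setminus Y$.

\smallskip
\noindent\emph{Step 1: the subsurface $U$.} The sets $M(\delta_1),\ldots,M(\delta_{g-1}),M(e)$ are pairwise disjoint. Except for the pair $(\delta_2,e)$, this follows from~(\ref{eq:noshare}). A curve common to $M(\delta_2)$ and $M(e)$ would have equal weights in the two sets because of $\delta_3$, and opposite weights because of $\delta_1$.

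We apply Lemma~\ref{lem:star} to the star $(\delta_2,e,\delta_4;\delta_3)$, whose chains are extended by $\delta_1$ and $\bar\delta_1$. Here $\partial_{12}$ bounds a M\"obius band, so:
\begin{equation}\label{eq:cancel}
\prod_{c\in M(\delta_3)}t_{\partial_{12}^c}^{\,w(c)}=1.
\end{equation}
Each $c\in M(\delta_3)$ belongs to a unique chain $(\delta_1^c,\ldots,\delta_{g-1}^c)$, where $\delta_i^c\in M(\delta_i)$. The curve $\delta_1^c$ crosses exactly one curve $e^{c'}$ of $M(e)$, and $w(c')=-w(c)$. For $c_1\in M(\delta_3)$, the curve $\partial_{12}^{c_1}$ is homologous modulo $2$ to $\delta_2^{c_1}+e^{c_1}$, so it has odd intersection with $\delta_1^c$ precisely when $c_1\in\{c,c'\}$. Thus $\partial_{12}^c$ is essential, and the only factor of~(\ref{eq:cancel}) that can cancel it is that of $c'$. It follows that $(c')'=c$, and that $\partial_{12}^c$ and $\partial_{12}^{c'}$ bound an unmarked annulus.

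This annulus and the two adjacent pairs of pants form an unmarked four-holed sphere $V_c$. Its boundary curves $\delta_2^c$, $e^c$, $\delta_2^{c'}$, $e^{c'}$ are joined cyclically by four disjoint arcs of $\delta_3^c$, $\delta_1^{c'}$, $\delta_3^{c'}$, $\delta_1^c$. So $V_c$ is the double of an octagon along these arcs. The same description applies to $\til{V}$. Suppose that $w(c)=1$. There is then a homeomorphism $\til{V}\ra V_c$ that matches the boundary curves and arcs, the superscripts $+$ and $-$ corresponding to $c$ and $c'$. We may take it to be orientation preserving, by exchanging the two octagons if necessary.

The surface $\til{U}$ is obtained from $\til{V}$ by attaching bands along the remaining arcs of $\til\delta_1^\pm$ and $\til\delta_3^\pm$, and then plumbing annuli along $\til\delta_4^\pm,\ldots,\til\delta_{g-1}^\pm$ in turn. The corresponding curves in $S$ meet in the same pattern, and in an oriented surface, the homeomorphism extends over each of these operations. We obtain an orientation-preserving embedding $\Phi_c\colon\til{U}\ra S\setminus Y$ that sends $\til\delta_i^+,\til\delta_i^-,\til{e}^+,\til{e}^-$ to $\delta_i^c,\delta_i^{c'},e^c,e^{c'}$.

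The $\mu/2$ embeddings $\Phi_c$ have disjoint images, since each image is a neighbourhood of its curves together with two discs. As $\til{U}$ has genus $g-1$, we get $h\geq(g-1)\mu/2$. Lifting homeomorphisms of $U$ to $\til U$, and transporting them by all of the $\Phi_c$ simultaneously, defines a homomorphism $T_U\ra MCG(S;Y)$. It agrees with $\psi$ on the twists about the $\delta_i$ and $e$ by construction, and on those about $\varepsilon$ and $\varepsilon^*$ by Lemma~\ref{lem:star}. So it agrees with $\psi$ on $T_U$, and in particular on $t_{a_*}$.

\smallskip
\noindent\emph{Step 2: the disc $D$.} Assume that $\mu=2$ or $k=0$. We show that $\psi$ agrees on $T$ with a standard homomorphism.

Suppose first that $f_{a_0}=f_{a_*}$, which is the case if $k=0$. Then $\Phi_c(\til{a}_0^+)$ and $\Phi_c(\til{a}_*^+)$ belong to $M(a_0)$ and cross the same curve of $M(\delta_{g-2})$, so they are isotopic. They bound a pair of pants with a component of $\Phi_c(\partial\til{U})$, which therefore bounds an unmarked disc. The same holds for the other component. Hence $Y$ is empty, $\mu=2$, and $\Phi_c$ extends to a homeomorphism $\til{N}\ra S$. If $f_{a_{i-1}}=f_{a_i}$ for all $i$, then Proposition~\ref{prop:gen} shows that $\psi$ agrees on $T$ with a conjugate of $\phi\circ\tau_k$.

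The pairs $(a_{i-1},a_i)$ lie in one $G$-orbit. So it remains to treat the case where $\mu=2$, $k\geq1$ and $f_{a_{i-1}}\neq f_{a_i}$ for all $i$. Let $d=\delta_{g-2}$ and $b=\delta_{g-3}$. The curve $a_i^\pm$ crosses $d^\pm$ and misses $d^\mp$, and some element of $G$ is a flip of both $a_{i-1}$ and $a_i$. So if $M(a_{i-1})$ and $M(a_i)$ had a common curve, we would have $f_{a_{i-1}}=f_{a_i}$. Lemma~\ref{lem:star} thus applies to the star $(a_{i-1},a_i,b;d)$, whose chains are extended by $\delta_{g-4}$.

Here $\partial_{12}$ bounds a once-marked disc. So the twists about the two corresponding curves in $S$ are equal, and neither curve bounds an unmarked disc. Either they both bound once-marked discs, or together they bound an unmarked annulus, and the alternative is the same for all $i$. Adding the two adjacent pairs of pants, we obtain a subsurface $E_i$ bounded by $a_{i-1}^\pm$ and $a_i^\pm$. It is either a pair of once-marked annuli or an unmarked four-holed sphere. It meets $d^\pm$ in the arc from $a_{i-1}^\pm$ to $a_i^\pm$ that misses $b^\pm$.

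For $0<i<k$, the curve $\partial_{13}$ of the star $(a_i,a_{i-1},b;d)$ is the curve $\partial_{13}^*$ of the star $(a_i,a_{i+1},b;d)$. By Lemma~\ref{lem:star}, the same is true of the corresponding stars in $S$. Since $\partial_{13}^c$ and $\partial_{13}^{*c}$ are not isotopic for a given star, $a_{i-1}^+$ and $a_{i+1}^+$ cross different components of $d^+\setminus(a_i^+\cup b^+)$. Hence $a_0^+,\ldots,a_k^+$ cross the interval $d^+\setminus b^+$ in this order, and similarly for $d^-$.

Let $A=A_1\cup\cdots\cup A_k$, and regard $U$ as a regular neighbourhood of $(N\setminus A)\cup d$. It follows that $S$ is obtained by gluing $\Phi_c(\til{N}\setminus\til{A}),E_1,\ldots,E_k$ along their common boundary curves. Cut along the arcs of $d^\pm$, each $E_i$ becomes two once-marked discs or one unmarked annulus. So $\Phi_c$ extends to a homeomorphism onto $(S,Y)$ that sends $\til{a}_i^\pm$ to $a_i^\pm$. Its domain is $(\til{N},\til{X})$ in the first case, and the double covering of the blow-up of $N$ in the second. By Proposition~\ref{prop:gen}, $\psi$ agrees on $T$ with a conjugate of $\phi_k$ or of $\phi\circ\beta_k$.

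\smallskip
\noindent\emph{Step 3: from $T$ to $G$.} Let $\psi_0$ be a standard homomorphism that agrees with $\psi$ on $T$. Since $T$ is normal, $z(\gamma)=\psi(\gamma)\psi_0(\gamma)^{-1}$ centralises $\psi_0(T)$ for all $\gamma\in G$. By Lemma~\ref{lem:centraliser}, either $\psi=\psi_0$, or $z$ is a $1$-cocycle of the finite group $G/T$ with values in the permutation module $\bz^k$. By Shapiro's lemma, $H^1(G/T;\bz^k)=0$. So $z$ is a coboundary, and $\psi$ is conjugate to $\psi_0$.
\end{proof}

\section{Embeddings of mapping class groups}\label{sec:emb}

Let $\psi^\circ\colon G\ra MCG(S)$ be obtained from $\psi$ by forgetting $Y$.

\begin{proposition}\label{prop:marked}
Let $h\geq 2$.
\begin{enumerate}[(a)]
\item If $\psi^\circ$ sends the twists about all good curves to one element $\iota$, where $\iota^2=1$, then $\mu=0$.
\item If $\psi^\circ$ is standard then $\mu=2$, and $f_a$ is a multitwist for every good curve $a$.
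\end{enumerate}
\end{proposition}

\begin{proof}
Fix a good curve $a$, and let $R$ and $L$ be as in Lemma~\ref{lem:R}. Call a curve of $S\setminus Y$ \emph{contractible} if it bounds a disc in $S$.

\smallskip
\noindent\emph{Step 1: no two non-contractible curves of $M(a)$ are isotopic in $S$.} Suppose that $c$ and $c'$ are such curves. They bound an annulus in $S$, which contains a point $x\in Y$. By Lemma~\ref{lem:root}, no third curve of $M(a)$ is isotopic to them in $S$. Let $C$ be a finite-index subgroup of $L$ that fixes $c$, $c'$ and $x$. In case~(a), we also arrange that $\psi^\circ(C)$ is trivial. Let $\psi^x\colon C\ra MCG(S;x)$ be obtained by forgetting the other marked points. For a suitable $m>0$, $\psi^x(t_a^m)$ is a multitwist in which $c$ and $c'$ both have non-zero exponent.

We define a second lift $\theta\colon C\ra MCG(S;x)$ of $\psi^\circ$. In case~(a), $\theta$ is trivial. In case~(b), $\psi^\circ$ is given on $L$ by lifting homeomorphisms to a copy of $\til{R}$ in $S$. Since $C$ contains a power of each generator of $L$, the curve $c$ has zero intersection number in $S$ with the lifts of the curves of~(\ref{eq:twostars}). These fill $\til{R}$ and include its boundary, so we may isotope $\til{R}$ off the annulus. The lifted homeomorphisms then fix $x$, and they define $\theta$.

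For $\gamma\in C$, the element $\psi^x(\gamma)\theta(\gamma)^{-1}$ lies in the point-pushing subgroup $\pi_1(S,x)$ and fixes $c$ and $c'$. So it is a power of $t_ct_{c'}^{-1}$, which commutes with the images of $\psi^x$ and $\theta$. This defines a homomorphism $C\ra\bz$, and $\psi^x(t_a^m)=\theta(t_a^m)$ by Lemma~\ref{lem:R}. But $\theta(t_a^m)$ is either trivial or a multitwist about two curves that are not isotopic in $S$, a contradiction.

It follows that for every good curve $b$, the set $M(b)$ has no non-contractible curve in case~(a). In case~(b) it has exactly two, of weights $\pm1$, which we denote by $b^\pm$.

\smallskip
\noindent\emph{Step 2: no curve of $M(a)$ is contractible.} We use the following observation. Suppose that $F\in MCG(S;Y)$ is trivial in $MCG(S)$, and that a positive power of $F$ is a multitwist about contractible curves. Then $F$ is supported in the union of the discs that they bound. Indeed, outside these discs, $F$ is represented by a periodic homeomorphism. This extends to a periodic homeomorphism of $S$ that is isotopic to the identity, and so is the identity because $h\geq 2$.

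Suppose that $M(a)$ has a contractible curve. Choose one, $c$, whose disc $E$ contains the largest possible number $q$ of marked points. By Lemma~\ref{lem:root}, $E$ contains no other curve of $M(a)$. Let $b$ be any of the curves of~(\ref{eq:twostars}). Then $M(b)$ does not cross $c$, and $f_b$ is conjugate to $f_a$. By the maximality of $q$, each disc bounded by a curve of $M(b)$ is contained in $E$ or is disjoint from it. We regard the braid group $B_q$ of $E$ as a subgroup of $MCG(S;Y\cap E)$.

In case~(a), the observation applies to $f_a^2$ and to each $f_bf_a^{-1}$. These elements thus preserve $Y\cap E$, and they lie in $B_q$ once the other marked points are forgotten. The elements $t_a^2$ and $t_bt_a^{-1}$ generate a subgroup of $L$ of index at most $2$, and the exponent sum defines a homomorphism from this subgroup to $\bz$. Some power of $t_a$ is sent to a non-zero power of $t_c$ in $B_q$, which contradicts Lemma~\ref{lem:R}.

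In case~(b), let $m_b=t_{b^+}t_{b^-}^{-1}$. The observation applies to $m_b^{-1}f_b$. So we may again forget the marked points outside $E$, after which $f_b=m_b\sigma_b$, where $\sigma_b\in B_q$ and $m_b$ is supported in $S\setminus E$. Collapsing $E$ to a point gives a homomorphism $L\ra MCG(S;1)$ that sends $t_b$ to $m_b$. By Theorem~\ref{th:known}(\ref{it:braid}), the curves $b_i^\pm$ and $d^\pm$ form two disjoint stars in $S\setminus E$. Their boundary curves are non-contractible, because the $b_i^\pm$ are pairwise non-isotopic in $S$. By~(\ref{eq:star}), the element:
\begin{equation*}
(m_am_{a'})^{-1}(m_{b_1}m_{b_2}m_{b_3}m_d)^3
\end{equation*}
is a multitwist about non-contractible curves of $S\setminus E$. It is trivial in $MCG(S;1)$, so its exponents cancel, and it is trivial in $MCG(S;Y\cap E)$. The second star is treated in the same way. Thus the $m_b$ satisfy the relations~(\ref{eq:twostars}), as well as the braid relations of the two stars. As they commute with $B_q$, the $\sigma_b$ satisfy these relations too. This forces the exponent sum of $\sigma_a$ to be zero. But a power of $\sigma_a$ is a non-zero power of $t_c$, a contradiction.

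This proves~(a). In case~(b), we now have $M(a)=\{a^+,a^-\}$, and the observation gives $f_a=m_a$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:range}]
In all cases, $h$ is admissible, since $2g-3\leq 4r+1\leq 3^{r-1}$ if $g\geq 9$. Further, either $h\leq 2g-3$ or $k=0$. Let $\psi$ have infinite image. Then $\mu>0$ by Proposition~\ref{prop:periodic}, and $h\geq 2$ by Lemma~\ref{lem:root}. Let $a$ be a good curve. If $\psi^\circ(t_a)$ had finite order, Proposition~\ref{prop:periodic} applied to $\psi^\circ$, and Proposition~\ref{prop:marked}(a), would give $\mu=0$. So by Proposition~\ref{prop:closed}, $\psi^\circ(t_a)$ is a non-trivial multitwist. If $h\leq 2g-3$, it has exactly two curves by the inequality of Proposition~\ref{prop:multi}. That proposition therefore shows that $\psi^\circ$ is standard. By Propositions~\ref{prop:marked}(b) and~\ref{prop:multi}, $\psi$ is standard too. Finally, if $h\leq g-1$ and $k\geq1$, the genus of the target excludes $\phi\circ\beta_k$.
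\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:emb}]
The assertions about the first inequality follow from Theorem~\ref{th:main}, since $\tau_k$ is not injective if $k\geq 1$. It remains to show that if $3h+n\leq 3(g-1)+2k$ then $\psi$ is conjugate to $\phi_k$. Let $P$ be as in Lemma~\ref{lem:P}, and let $M$ be the union of the sets $M(a)$, $a\in P$. Then:
\begin{equation*}
|M|\leq 3h-3+n\leq 2|P|+1.
\end{equation*}
Let $a\in P$, and let $\gamma$ be given by Lemma~\ref{lem:P}(c). No non-zero powers of $t_a$ and $t_{\gamma(a)}$ commute, as one sees by applying $\phi_k$. Since $\psi$ is injective, some curve of $M(a)$ crosses $M(\gamma(a))$. As $\gamma(a)$ misses the other curves $b$ of $P$, this curve lies in none of the other sets $M(b)$.

The flip of Lemma~\ref{lem:P}(b) preserves each $M(a)$ and changes the sign of every weight, so its orbits in $M$ have even length. Hence $|M|$ is even, and each $M(a)$ has at least two curves that lie in no other $M(b)$. It follows that $|M|=2|P|$, that $\mu=2$, and that the sets $M(a)$ are pairwise disjoint. By Lemma~\ref{lem:tight} and Proposition~\ref{prop:multi}, $\psi$ is standard. If $k\geq 1$, then $\phi\circ\tau_k$ is not injective, and the target of $\phi\circ\beta_k$ satisfies $3h+n=3(g-1)+3k$. So $\psi$ is conjugate to $\phi_k$.
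\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonor}]
Since $MCG(N_h;n)$ is infinite, $\phi_n$ is injective~\cite{BC,GGM}. By Theorem~\ref{th:main} applied to $\phi_n\circ\psi$, we have $h=g$, and $\phi_n\circ\psi$ is the conjugate of $\phi_n\circ\eta$ by some $F\in MCG(S_{g-1};2n)$, where $\eta$ is the identity or $\tau_k$. Let $J$ be the class of the deck transformation. It commutes with the image of $\phi_n$, and hence so does $F^{-1}JFJ^{-1}$. By Lemma~\ref{lem:centraliser}, $F$ commutes with $J$. So $F$ belongs to the image of $\phi_n$ (see~\cite[Section~3]{KK}), and the result follows.
\end{proof}

\begin{remark}\label{rem:sharp}\mbox{}
\begin{enumerate}[(a)]
\item The group $MCG(N_4)$ surjects onto the infinite dihedral group~\cite{Sz}, which embeds in $PSL(2,\bz)\subset MCG(S_0;4)$. So Theorem~\ref{th:main} fails for $g=4$ and every $k$.
\item The homomorphism $\phi\circ\beta_1$ shows that Theorem~\ref{th:main} fails for $h=g$.
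\item Let $k=1$, and fix a lift $\til{x}$ of $x_1$. Replace $\til{x}$ by its circle of tangent directions, and double the resulting surface to obtain $S_{2g-2}$. A diffeomorphism of $(N,x_1)$ has a unique lift that fixes $\til{x}$, and this lift acts on the double. If it reverses orientation, we compose it with the reflection that exchanges the two halves. We obtain a homomorphism $MCG(N_g;1)\ra MCG(S_{2g-2})$ for which $\mu=4$, so it is not standard.
\end{enumerate}
\end{remark}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
By~\cite[Theorem~3.1]{St2}, $MCG(U)$ is generated by $y$, the $t_{\delta_i}$, and the twist $t_b$ about a boundary curve $b$ of the chain $(\delta_1,\delta_2,\delta_3)$. A product of twists about the $\delta_i$ sends $b$ to $\varepsilon$ or $\varepsilon^*$, so $t_b\in T_U$. We have:
\begin{equation*}
MCG(U)=T_U\cup T_Uy.
\end{equation*}
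This is due to Omori~\cite{Om}. For $g\geq 5$, it may also be read off from~\cite[Theorem~3.1]{St2}: the elements $yt_{\delta_i}y^{-1}$ lie in $T_U$, and the relations (C8$'$), (C6$'$) and (B2$'$) show in turn that $yt_by^{-1}$, $y^{-1}t_{\delta_2}y$ and $y^2$ do too. So $T_U$ is normal in $MCG(U)$, and contains the conjugate $t_{a_*}$ of $t_{\delta_1}$.

Let $T'\subset T$ be the group generated by the image of $T_U$ and the $t_{a_i}$. Choose discs $D_0\subset\cdots\subset D_k=D$ such that $D_j\cap X=\{x_1,\ldots,x_j\}$, with $D_j$ disjoint from $a_j$ (we take $a_k=a_*$). Let $G_j$ be the group of classes in $G$ that have a representative equal to the identity on $D_j$ and near $X$. We prove by descending induction that $G_j\subset T'\cup T'y$. The case $j=k$ has just been seen.

By the Birman exact sequence, $G_{j-1}=\Pi\, G_j$, where $\Pi$ consists of the classes that push $x_j$ along two-sided loops in the complement of $D_{j-1}$ and of the other marked points. Using a path in $A_j$ from $x_j$ to $\partial D_j$, we regard these as loops in $N\setminus(\mathring{D}_j\cup X)$ based on $\partial D_j$. The fundamental group of this surface has a standard free basis $z_1,v_{j+1},\ldots,v_k,z_2,\ldots,z_g$, where the $z_i$ are one-sided, the $v_p$ encircle the marked points, and the boundary is $z_1^2v_{j+1}\cdots v_kz_2^2\cdots z_g^2$. The subgroup of two-sided loops is generated by the elements $z_iz_1^{-1}$, $z_1z_i$, $v_p$ and $z_1v_pz_1^{-1}$, and hence by:
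\begin{equation*}
z_iz_l\ \ (i<l),\quad z_1^2z_2z_3,\quad z_1z_2z_g^2,\quad v_pz_2z_3 \quad\text{and}\quad z_1v_pz_2.
\end{equation*}
Each of these is a simple two-sided loop whose complement is connected and non-orientable. By the classification of surfaces, the corresponding push is conjugate by an element of $G_j$ to the push $(t_{a_{j-1}}t_{a_j}^{-1})^{\pm1}$ along the core of $A_j$. The latter lies in $T'$ and commutes with $y$. So $\Pi\subset T'$ by the induction hypothesis, and $G_{j-1}\subset T'\cup T'y$.

The group $G_0$ consists of the classes that fix each marked point and its local orientation. It has finite index in $G$, so $T'$ does too. It also acts transitively on good curves, and since $y$ fixes $\delta_3$, so does $T'$. Hence $T'$ contains the twist about every good curve, and $T'=T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.~Aramayona and J.~Souto, Homomorphisms between mapping class groups, \emph{Geom.\ Topol.} \textbf{16} (2012), 2285--2341; arXiv:1011.1855.

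\bibitem{BGP} A.~J.~Berrick, V.~Gebhardt and L.~Paris, Finite index subgroups of mapping class groups, \emph{Proc.\ London Math.\ Soc.} \textbf{108} (2014), 575--599.

\bibitem{BC} J.~S.~Birman and D.~R.~J.~Chillingworth, On the homeotopy group of a non-orientable surface, \emph{Proc.\ Cambridge Philos.\ Soc.} \textbf{71} (1972), 437--448.

\bibitem{BH} J.~S.~Birman and H.~M.~Hilden, On isotopies of homeomorphisms of Riemann surfaces, \emph{Ann.\ of Math.} \textbf{97} (1973), 424--439.

\bibitem{Br} M.~R.~Bridson, Semisimple actions of mapping class groups on CAT(0) spaces, in \emph{Geometry of Riemann surfaces}, London Math.\ Soc.\ Lecture Note Ser.\ \textbf{368} (2010), 1--14.

\bibitem{Ca} F.~Castel, Geometric representations of the braid groups, \emph{Ast\'erisque} \textbf{378} (2016).

\bibitem{CS} L.~Chen and N.~Salter, The Birman exact sequence does not virtually split, \emph{Math.\ Res.\ Lett.} \textbf{28} (2021), 383--413.

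\bibitem{CHJMQ} N.~Colin, R.~Hidalgo, R.~Jim\'enez Rolland, I.~Morales and S.~Quispe, Birman--Hilden theory for big mapping class groups, arXiv:2601.09897.

\bibitem{DP1} R.~De~Pool, Braided multitwists, arXiv:2401.06026.

\bibitem{DP2} R.~De~Pool, Homomorphisms between pure mapping class groups, arXiv:2410.18796.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series \textbf{49}, Princeton University Press, 2012.

\bibitem{Ge} S.~Gervais, A finite presentation of the mapping class group of a punctured surface, \emph{Topology} \textbf{40} (2001), 703--725.

\bibitem{GGM} D.~L.~Gon\c{c}alves, J.~Guaschi and M.~Maldonado, Embeddings and the (virtual) cohomological dimension of the braid and mapping class groups of surfaces, arXiv:1610.03288.

\bibitem{IP} E.~Irmak and L.~Paris, Injective homomorphisms of mapping class groups of non-orientable surfaces, arXiv:1708.00218.

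\bibitem{IM} N.~V.~Ivanov and J.~D.~McCarthy, On injective homomorphisms between Teichm\"uller modular groups~I, \emph{Invent.\ Math.} \textbf{135} (1999), 425--486.

\bibitem{KK} T.~Katayama and E.~Kuno, The mapping class group of a nonorientable surface is quasi-isometrically embedded in the mapping class group of the orientation double cover, arXiv:2101.11839.

\bibitem{Ke} S.~P.~Kerckhoff, The Nielsen realization problem, \emph{Ann.\ of Math.} \textbf{117} (1983), 235--265.

\bibitem{Ko} M.~Korkmaz, Low-dimensional linear representations of mapping class groups, arXiv:1104.4816.

\bibitem{Ma} C.~Maclachlan, Abelian groups of automorphisms of compact Riemann surfaces, \emph{Proc.\ London Math.\ Soc.} \textbf{15} (1965), 699--712.

\bibitem{Om} G.~Omori, A small generating set for the twist subgroup of the mapping class group of a non-orientable surface by Dehn twists, \emph{Hiroshima Math.\ J.} \textbf{48} (2018), 81--88.

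\bibitem{St1} M.~Stukow, The twist subgroup of the mapping class group of a nonorientable surface, \emph{Osaka J.\ Math.} \textbf{46} (2009), 717--738.

\bibitem{St2} M.~Stukow, A finite presentation for the mapping class group of a nonorientable surface with Dehn twists and one crosscap slide as generators, arXiv:1310.2722.

\bibitem{Sz} B.~Szepietowski, Low dimensional linear representations of the mapping class group of a nonorientable surface, arXiv:1303.1917.

\end{thebibliography}

\end{document}
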